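\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fb}{\overline{F}}
\newcommand{\bX}{{\bm X}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bq}{{\bm q}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}

\title{Exchangeable min-id sequences: A short proof of their
characterization by non-decreasing id-processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"uck, Mai and Scherer proved that an exchangeable sequence is minimum
infinitely divisible exactly when its cumulative hazard process is infinitely
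divisible, and that its exponent measure then splits into a drift part and a
mixture of product measures. We derive both results, in full generality, from
one elementary continuity lemma. The lemma replaces the pathwise regularity
arguments of the original proof by the right-continuity of a survival function.
It also makes de Finetti's theorem, the L\'evy--Khintchine theory of processes
and the existence theory of exponent measures unnecessary as inputs. Beyond
basic measure theory, we use only weak compactness of measures on a compact
space, the Weierstrass approximation theorem and the Poisson process.
\end{abstract}

\section{Introduction}

This article concerns the link between two kinds of infinite divisibility, one
for minima of random sequences and one for sums of stochastic processes. A
right-continuous, non-negative and non-decreasing (nnnd) process $H$ can serve
as a random cumulative hazard function. Drawing $X_1,X_2,\ldots$ independently
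from the survival function $e^{-H}$ produces an exchangeable sequence $\bX$ with
\begin{equation}\label{eq:intro}
\fb(t_1,\ldots,t_d):=\pp(X_1>t_1,\ldots,X_d>t_d)
=\ee\big[e^{-H_{t_1}-\cdots-H_{t_d}}\big].
\end{equation}
The main theorem of Br\"uck, Mai and Scherer \cite[Theorem 3.1]{BMS} says that,
at the level of laws, this recipe is a bijection from the infinitely divisible
(id) processes $H$ onto the exchangeable minimum infinitely divisible (min-id)
sequences. Its companion \cite[Theorem 3.5]{BMS} expresses the exponent measure
of $\bX$ through the drift and the L\'evy measure of $H$. We give a short proof
of both, directly in the general form of \cite[Corollary 3.7]{BMS}. In
particular, $H$ may have fixed discontinuities and may jump to $\infty$, and
$\bX$ may have atoms anywhere in $[-\infty,\infty]$.

The original proof, which is the only one we know in this generality,
specializes a general theory on each side. For the bijection it combines de
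Finetti's theorem with a pathwise analysis showing that the summands of a
c\`adl\`ag id-process can be chosen c\`adl\`ag
\cite[Lemma 2.13 and Corollary 2.14]{BMS}. For the companion theorem it takes a
L\'evy measure on path space from \cite{Ros} and confines it to monotone paths
with the help of \cite{BNMS}. This measure is then compared with the exponent
measures supplied by \cite{Res,Vat}.

None of these results is used below. Call the right-hand side of
\eqref{eq:intro} a \emph{moment function}, allowing any finite measure in place
of the law of $H$. Our tool is Lemma~\ref{lem:cont}:
\begin{center}
\emph{A right-continuous limit of moment functions is a moment function.}
\end{center}
Its proof takes one paragraph. The limits that we need are built from $\fb$, so
their right-continuity is automatic. We apply the lemma three times.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
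\begin{tabular}{p{0.31\textwidth}p{0.24\textwidth}p{0.33\textwidth}}
\hline
Applied to & Limit & Takes the place of\\
\hline
empirical hazard functions & $\fb^{1/n}$ & de Finetti's theorem\\
random step functions & $\fb^{1/n}$ & path regularity of the summands\\
reweighted laws of the summands & increments of $-\log\fb$ &
existence and support of the L\'evy and exponent measures\\
\hline
\end{tabular}
\end{center}

The theorems are those of \cite{BMS}, and the individual devices have
precedents. Our contribution is the reduction of the whole argument to one
lemma. Firstly, we keep three ideas from \cite{BMS}: sums of hazard processes
correspond to minima of sequences, repeated arguments in \eqref{eq:intro} yield
all mixed moments, and a defect of one summand occurs in all summands at once
with positive probability. That paper also regularizes along the rationals.
Secondly, the comparison of sampling with and without replacement is a classical
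route to de Finetti's theorem, see \cite{DF}, and the treatment of
exchangeability by moment functions on semigroups is developed in
\cite{Ressel}. Thirdly, our construction of the L\'evy measure from increments
adapts the method of Berg, Christensen and Ressel for negative definite
functions on semigroups \cite[Section 4.3]{BCR}. Forsstr\"om, Gantert and Steif
\cite[Theorem 4.4]{FGS} use a related size-biasing argument for
$\{0,1\}$-valued sequences. Finally, the min-stable case goes back to
\cite{MS,Mai}, and \cite{Mai} already exploits the compactness of the space of
distribution functions.

\subsection*{Structure of the manuscript}
Section~\ref{sec:prelim} contains the definitions, the continuity lemma and a
Poisson construction. The main results are stated in Section~\ref{sec:main} and
illustrated in Section~\ref{sec:ex}. Section~\ref{sec:concl} concludes, and
Appendix~\ref{app} holds the proofs. The bijection itself needs only
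Appendices~\ref{app:lem} and~\ref{app:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix $\ell\in(-\infty,\infty]$, put $T:=(-\infty,\ell)$, and fix points
$u_k\uparrow\ell$ in $T$. All random sequences have entries in $[-\infty,\ell]$.
The choice $\ell=\infty$ imposes no restriction, and finite $\ell$ is needed
only in Section~\ref{sec:general}. The symbol $\sim$ means equality in law.

Let $T^*$ be the set of finite tuples $\bt=(t_1,\ldots,t_d)$ from $T$, including
the empty tuple $\emptyset$. Appending $s$ to $\bt$ gives $(\bt,s)$. A function
$f$ on $T^*$ is \emph{right-continuous} if $f(\bt^k)\to f(\bt)$ whenever $\bt^k$
decreases componentwise to $\bt$.

Let $M$ be the set of non-decreasing right-continuous functions
$x:T\to[0,\infty]$, with the $\sigma$-algebra generated by the evaluations. Such
functions are c\`adl\`ag, and we set $x(-\infty):=\inf_t x(t)$. An \emph{nnnd
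process} is a random element of $M$. We define $[0,1]$-valued functions on $M$
by
\[
\chi_\bt(x):=e^{-x(t_1)-\cdots-x(t_d)},\qquad g_s(x):=1-e^{-x(s)},
\]
with $\chi_\emptyset=1$. They satisfy
\begin{equation}\label{eq:diff}
g_s\,\chi_\bt=\chi_\bt-\chi_{(\bt,s)} .
\end{equation}
The measure with density $g$ with respect to $\rho$ is written $g\rho$.

\subsection{Exchangeable min-id sequences}
A sequence $\bX=(X_i)_{i\in\N}$ is \emph{exchangeable} if
$(X_{i_1},\ldots,X_{i_d})\sim(X_1,\ldots,X_d)$ for all distinct
$i_1,\ldots,i_d$. Its law is then determined by the survival function
$\fb:T^*\to[0,1]$ defined in \eqref{eq:intro}. This function is symmetric and
right-continuous, and $\fb(\emptyset)=1$.

\begin{defn}[Min-id sequence]
We call $\bX$ \emph{min-id} if, for all $k,n\in\N$, the vector
$(X_1,\ldots,X_k)$ has the law of the componentwise minimum of $n$ i.i.d.\
random vectors.
\end{defn}

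The corresponding statements for maxima follow by passing to $-\bX$.

\begin{defn}[Exponent measure]
A measure $\mu$ on $E_\ell:=[-\infty,\ell]^\N\setminus\{(\ell,\ell,\ldots)\}$ is
an \emph{exponent measure} of $\bX$ if, for all $\bt\in T^*$ and all distinct
$i_1,\ldots,i_d$,
\begin{equation}\label{eq:expo}
\mu\Big(\bigcup_{j=1}^d\{\bm y: y_{i_j}\le t_j\}\Big)
=-\log\pp(X_{i_1}>t_1,\ldots,X_{i_d}>t_d)<\infty .
\end{equation}
\end{defn}

The sets in \eqref{eq:expo} are compact, and every compact subset of $E_\ell$
lies in one of them. So the finiteness in \eqref{eq:expo} is the usual
requirement that $\mu$ be a Radon measure.

\subsection{Extended chronometers and their moment functions}

\begin{defn}[Extended chronometer]\label{def:chron}
An nnnd process $H$ is an \emph{extended chronometer} if, for every $n\in\N$, it
has the same finite-dimensional distributions as a sum of $n$ i.i.d.\ processes.
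The summands may take infinite values, provided that the sum is almost surely
defined at each time. Nothing is assumed about their paths.
\end{defn}

\begin{defn}[Moment function]
The \emph{moment function} of a finite measure $\rho$ on $M$ is
\[
\widehat\rho(\bt):=\int_M\chi_\bt\,\dd\rho,\qquad \bt\in T^*.
\]
The moment function of an nnnd process is that of its law.
\end{defn}

Let $\varepsilon_1,\varepsilon_2,\ldots$ be i.i.d.\ unit exponential variables,
independent of an nnnd process $H$. We say that $H$ \emph{generates} $\bX$ if
\[
\bX\sim\big(\inf\{t\in T: H_t\ge\varepsilon_i\}\big)_{i\in\N},
\qquad\text{where }\inf\emptyset:=\ell .
\]
The sequence on the right is exchangeable. By right-continuity, its $i$th entry
exceeds $t\in T$ exactly when $\varepsilon_i>H_t$. Conditioning on $H$ gives
\begin{equation}\label{eq:gen}
H\text{ generates }\bX\iff \bX\text{ is exchangeable and $\fb$ is the moment
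function of }H.
\end{equation}

For $\ell=\infty$, the normalizations used in \cite{BMS} read
\begin{align*}
(\Diamond)\quad& X_1>-\infty\text{ almost surely, and }\fb>0\text{ on }T^*;\\
(\Diamond')\quad& H_{-\infty}=0\text{ almost surely, and }
\pp(H_t=\infty)<1\text{ for all }t\in T.
\end{align*}

\begin{rem}[The two normalizations agree]\label{rem:diamond}
Let $H$ generate $\bX$. We have $\chi_\bt(H)>0$ exactly when $H$ is finite at
$\max_i t_i$. For any $\ell$, \eqref{eq:gen} therefore gives
\[
\fb>0\text{ on }T^*\iff \pp(H_t=\infty)<1\ \ \forall t\in T
\iff \pp(X_1>t)>0\ \ \forall t\in T.
\]
Also $\pp(X_1>-\infty)=\ee[e^{-H_{-\infty}}]$ by monotone convergence. Hence
$(\Diamond)$ holds if and only if $(\Diamond')$ does.
\end{rem}

\begin{lem}[Continuity lemma]\label{lem:cont}\leavevmode
\begin{enumerate}
\item[(a)] A finite measure on $M$ is determined by its moment function.
\item[(b)] Let $f:T^*\to\RR$ be right-continuous, and let $\rho_k$ be finite
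measures on $M$ such that $\widehat\rho_k(\bq)\to f(\bq)$ for every
$\bq\in T^*$ with rational entries, including $\bq=\emptyset$. Then $f$ is a
moment function.
\end{enumerate}
\end{lem}

\begin{proof}
See Appendix~\ref{app:lem}.
\end{proof}

The rest of this section is needed only for the exponent measure. A
\emph{characteristic pair} $(b,\nu)$ consists of a finite-valued $b\in M$ and a
measure $\nu$ on $M$ with
\[
\nu(\{0\})=0\qquad\text{and}\qquad\int_M g_t\,\dd\nu<\infty
\quad\text{for all }t\in T.
\]
Since $g_t(x)\le\min\{1,x(t)\}\le 2g_t(x)$, this is the usual integrability
condition for a L\'evy measure.

\begin{prop}[Poisson construction]\label{prop:poisson}
For every characteristic pair $(b,\nu)$ there is an extended chronometer $H$
such that, for all $\bt\in T^*$ and $z_1,\ldots,z_d>0$,
\begin{equation}\label{eq:LK}
\ee\big[e^{-\sum_i z_iH_{t_i}}\big]
=\exp\Big(-\sum_i z_ib(t_i)
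-\int_M\big(1-e^{-\sum_i z_ix(t_i)}\big)\,\nu(\dd x)\Big).
\end{equation}
\end{prop}

\begin{proof}
See Appendix~\ref{app:poisson}.
\end{proof}

When \eqref{eq:LK} holds, $H$ is said to have \emph{drift} $b$ and \emph{L\'evy
measure} $\nu$.

\section{Main results: From moment functions to chronometers and exponent
measures}\label{sec:main}

\subsection{Exchangeable min-id sequences are exactly those generated by
extended chronometers}

Both kinds of infinite divisibility reduce to the same property of $\fb$, which
is item (ii) below.

\begin{thm}[The correspondence; {\cite[Theorem 3.1]{BMS}}]\label{thm:main}
For a random sequence $\bX$, these three statements are equivalent.
\begin{enumerate}
\item[(i)] $\bX$ is exchangeable and min-id.
\item[(ii)] $\bX$ is exchangeable and $\fb^{1/n}$ is a moment function for every
$n\in\N$.
\item[(iii)] $\bX$ is generated by an extended chronometer $H$.
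\end{enumerate}
The laws of $\bX$ and $H$ determine each other, and the summands of $H$ in
Definition~\ref{def:chron} can be chosen to be extended chronometers. For
$\ell=\infty$, the sequence $\bX$ satisfies $(\Diamond)$ if and only if $H$
satisfies $(\Diamond')$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\subsection{The exponent measure is a drift measure plus a mixture of product
measures}

Let $(b,\nu)$ be a characteristic pair, and let $\beta$ be the measure on
$[-\infty,\ell)$ with $\beta([-\infty,t])=b(t)$ for $t\in T$. Placing one copy of
$\beta$ on each coordinate axis gives the drift measure
\[
\mu_b:=\sum_{i\in\N}\delta_\ell^{\otimes(i-1)}\otimes\beta\otimes
\delta_\ell\otimes\delta_\ell\otimes\cdots .
\]
The map $x\mapsto G=1-e^{-x}$ identifies $M$ with the set of distribution
functions, restricted to $T$, of laws $\pp_G$ on $[-\infty,\ell]$. Let $\gamma$
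be the image of $\nu$. The conditions on $\nu$ become $\gamma(\{0\})=0$ and
$\int G(t)\,\gamma(\dd G)<\infty$ for $t\in T$. Put
\[
\mu_\gamma:=\int\pp_G^{\otimes\N}\,\gamma(\dd G).
\]
The measure $\mu_b$ lives on sequences with exactly one entry below $\ell$.
Since $\pp_G(\{\ell\})<1$ for $G\neq0$, the measure $\mu_\gamma$ lives on
sequences with infinitely many such entries. So they are mutually singular
measures on $E_\ell$, and both are invariant under permutations of the
coordinates.

\begin{thm}[The exponent measure; {\cite[Theorem 3.5 and Corollary 3.7]{BMS}}]
\label{thm:expo}
For a random sequence $\bX$, these three statements are equivalent.
\begin{enumerate}
\item[(i)] $\bX$ is exchangeable and min-id, and $\fb>0$ on $T^*$.
\item[(ii)] For some characteristic pair $(b,\nu)$, the sequence $\bX$ is
generated by an extended chronometer $H$ with drift $b$ and L\'evy measure
$\nu$.
\item[(iii)] For some characteristic pair $(b,\nu)$, the sequence $\bX$ has
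exponent measure $\mu=\mu_b+\mu_\gamma$.
\end{enumerate}
The pair is unique and is the same in (ii) and (iii). Every characteristic pair
occurs, and $\bX$ has no other exponent measure.
\end{thm}

\begin{proof}
See Appendix~\ref{app:expo}.
\end{proof}

\subsection{Normalized and general sequences}\label{sec:general}

The support conditions in \cite{BMS} can be read off from the law of $X_1$.

\begin{cor}[Lower end of the support]\label{cor:support}
In the situation of Theorem~\ref{thm:expo}, let $t\in[-\infty,\ell)$. Then
\begin{align*}
\pp(X_1\le t)=0&\iff H_t=0\text{ almost surely}\iff\mu(\{y_1\le t\})=0\\
&\iff b(t)=0\text{ and }x(t)=0\text{ for $\nu$-almost all }x.
\end{align*}
\end{cor}

\begin{proof}
For $t\in T$ we have
\[
-\log\pp(X_1>t)=-\log\ee[e^{-H_t}]=\mu(\{y_1\le t\})=b(t)+\int_M g_t\,\dd\nu .
\]
Dominated convergence extends this to $t=-\infty$. Each of the four statements
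says that the common value is zero.
\end{proof}

Take $\ell=\infty$ and $t=-\infty$. The corollary shows that $(\Diamond)$ holds
exactly when $b(-\infty)=0$ and $\gamma$ is carried by distribution functions of
laws on $(-\infty,\infty]$. With this, Theorem~\ref{thm:expo} becomes
\cite[Theorem 3.5]{BMS}. Applied to the sequence generated by a given
chronometer satisfying $(\Diamond')$, it also yields the L\'evy--Khintchine
formula of \cite[Proposition 2.16]{BMS}.

Now let $\bX$ be any exchangeable min-id sequence in $[-\infty,\infty]^\N$ with
$\pp(X_1=-\infty)<1$, and choose $\ell:=\sup\{t\in\RR:\pp(X_1>t)>0\}$. Then all
$X_i\le\ell$ almost surely, and $\fb>0$ on $T^*$ by Theorem~\ref{thm:main} and
Remark~\ref{rem:diamond}. So Theorem~\ref{thm:expo} and
Corollary~\ref{cor:support} apply to $\bX$, which gives
\cite[Corollary 3.7]{BMS}.

\section{Two established families}\label{sec:ex}

In both examples $\ell=\infty$. They are not used in the proofs.

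\subsection{Sequences with two values}
Suppose that $H$ generates a sequence with entries in $\{0,\infty\}$. Then
$\ee[e^{-H_t}]$ equals $1$ for $t<0$ and is constant for $t\ge0$, so
monotonicity forces $H_t=0$ for $t<0$ and $H_t=H_0$ for $t\ge0$. By
Theorem~\ref{thm:main}, the sequence is min-id exactly when $H_0$ is infinitely
divisible in $[0,\infty]$. The same correspondence appears in
\cite[Section 4]{FGS} in the language of Poisson representable processes.

\subsection{Archimedean copulas}
Let $\phi(z)=az+\int_{(0,\infty)}(1-e^{-zv})\,\upsilon(\dd v)$, where $a\ge0$
and $\int\min\{1,v\}\,\upsilon(\dd v)<\infty$. Write $t_+=\max\{t,0\}$, put
$b(t)=at_+$, and let $\nu$ be the image of $\upsilon$ under
$v\mapsto(vt_+)_{t\in\RR}$. This pair yields the min-id sequence with
$\fb(\bt)=\exp(-\phi(\sum_i(t_i)_+))$, which is the Archimedean family of
\cite[Section 4]{BMS}. Formula \eqref{eq:drift} below, by which our proof
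recovers the drift, reduces here to $\phi(ku+s)-\phi(ku)\to as$ for $0<s\le u$.

\section{Conclusion}\label{sec:concl}

Min-infinite divisibility of $\bX$ and infinite divisibility of $H$ both mean
that all roots of $\fb$ are moment functions. The increments of $-\log\fb$ are
then moment functions too. Their representing measures carry the drift at the
zero path and the L\'evy measure away from it. Since all these measures are
constructed on $M$, no separate argument about path regularity or support is
needed. The method depends on monotonicity. It does not reprove the side result
\cite[Lemma 2.13]{BMS} for non-monotone c\`adl\`ag processes, which the main
theorems do not require.

\appendix
\section{Proofs}\label{app}

Besides basic measure theory we use three textbook facts.
\begin{enumerate}
\item[(F1)] Polynomials are uniformly dense in $C([0,1]^d)$.
\item[(F2)] On a compact metrizable space, every sequence of Borel measures with
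bounded total masses has a weakly convergent subsequence.
\item[(F3)] For every $\sigma$-finite measure $\nu$ on a measurable space there
is a Poisson process with intensity $\nu$. Its points $(h_j)$ satisfy, for every
measurable $f$ with values in $[0,\infty]$,
\[
\ee\Big[\sum_jf(h_j)\Big]=\int f\,\dd\nu,\qquad
\ee\big[e^{-\sum_jf(h_j)}\big]=\exp\Big(-\int(1-e^{-f})\,\dd\nu\Big),
\]
see \cite[Chapters 2 and 3]{LP}.
\end{enumerate}
Theorem~\ref{thm:main} uses only (F1) and (F2).

\subsection{Proof of Lemma \ref{lem:cont}}\label{app:lem}
\begin{proof}
(a) The values of $\widehat\rho$ at tuples formed from $t_1,\ldots,t_d$, with
repetitions allowed, are the mixed moments under $\rho$ of
$(e^{-x(t_1)},\ldots,e^{-x(t_d)})\in[0,1]^d$. By (F1) they determine the
finite-dimensional margins of $\rho$, and hence $\rho$.

(b) Let $D:=T\cap\QQ$, and let $K$ be the set of non-decreasing functions
$y:D\to[0,\infty]$. It is closed in $[0,\infty]^D$, hence compact and
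metrizable. The images of the $\rho_k$ under restriction to $D$ have masses
$\widehat\rho_k(\emptyset)\to f(\emptyset)$. By (F2), a subsequence converges
weakly to a finite measure $\sigma$ on $K$. The integrand below is continuous on
$K$, so
\[
f(\bq)=\int_K e^{-y(q_1)-\cdots-y(q_d)}\,\sigma(\dd y)
\qquad\text{for all }q_1,\ldots,q_d\in D .
\]
The formula $y^+(t):=\inf\{y(q):q\in D,\ q>t\}$ defines a measurable map
$y\mapsto y^+$ from $K$ to $M$. Given $\bt\in T^*$, let each $q_i$ decrease
strictly to $t_i$. Right-continuity on the left and dominated convergence on the
right give $f(\bt)=\int_K\chi_\bt(y^+)\,\sigma(\dd y)$. Thus $f$ is the moment
function of the image of $\sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:poisson}}\label{app:poisson}
\begin{proof}
The sets $\{g_{u_k}>1/k\}$ have finite $\nu$-measure and cover
$M\setminus\{0\}$, so $\nu$ is $\sigma$-finite. Take $(h_j)$ from (F3) and put
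$H:=b+\sum_jh_j$. By the first formula in (F3), almost surely
$\sum_j\min\{1,h_j(u_k)\}<\infty$ for all $k$. After removal of the finitely
many terms with $h_j(u_k)>1$, the series for $H$ therefore converges uniformly
on $(-\infty,u_k]$. Hence $H\in M$ almost surely. The second formula in (F3)
gives \eqref{eq:LK}. Finally, the sum of $n$ independent processes built from
$(b/n,\nu/n)$ has the same moment function as $H$, and so the same law by
Lemma~\ref{lem:cont}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
\begin{proof}
The function $\fb^{1/n}$ is right-continuous. To obtain (ii) from
Lemma~\ref{lem:cont}(b), it suffices to fix $n$ and find nnnd processes $R^k$
whose moment functions converge to $\fb^{1/n}$ at rational tuples.

\medskip\noindent
``(i) $\Rightarrow$ (ii)''. Let $(Z_1,\ldots,Z_k)$ be a vector such that the
minimum of $n$ independent copies has the law of $(X_1,\ldots,X_k)$. For
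distinct $j_1,\ldots,j_d\le k$, exchangeability of $\bX$ gives
\[
\pp(Z_{j_1}>t_1,\ldots,Z_{j_d}>t_d)=\fb(\bt)^{1/n}.
\]
The empirical hazard function
$R^k_t:=-\log\big(\tfrac1k\#\{j\le k:Z_j>t\}\big)$ is an nnnd process, and
\[
\ee[\chi_\bt(R^k)]=\frac1{k^d}\sum_{j_1,\ldots,j_d=1}^k
\pp(Z_{j_1}>t_1,\ldots,Z_{j_d}>t_d).
\]
At most a fraction $d^2/k$ of the terms has a repeated index. So the right-hand
side tends to $\fb(\bt)^{1/n}$.

\medskip\noindent
``(iii) $\Rightarrow$ (ii)''. By \eqref{eq:gen}, $\bX$ is exchangeable and $\fb$
is the moment function of $H$. Choose finite sets $J_k\uparrow T\cap\QQ$. Let
$(Y_q)_{q\in J_k}$ be a vector such that the sum of $n$ independent copies has
the law of $(H_q)_{q\in J_k}$. A strict inequality that holds in all $n$ copies
passes to the sum, so
\[
\pp(Y_q<0)^n\le\pp(H_q<0)=0,\qquad
\pp(Y_q<Y_p)^n\le\pp(H_q<H_p)=0\quad(p<q).
\]
Infinite values do no harm in the second bound, because $0\le Y_q<Y_p$ makes
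$Y_q$ finite. Thus, almost surely, the step function
$R^k_t:=\max\big(\{0\}\cup\{Y_q:q\in J_k,\ q\le t\}\big)$ agrees with $Y$ on
$J_k$. It is an nnnd process, and for every tuple $\bq$ from $J_k$,
\[
\ee[\chi_\bq(R^k)]^n=\ee[\chi_\bq(H)]=\fb(\bq).
\]
Each rational tuple comes from $J_k$ for all large $k$, which gives the required
convergence.

\medskip\noindent
``(ii) $\Rightarrow$ (i) and (iii)''. Since $\fb(\emptyset)=1$, the function
$\fb^{1/n}$ is the moment function of an nnnd process $H^{(n)}$. By
\eqref{eq:gen}, $H:=H^{(1)}$ generates $\bX$. The sum of $n$ independent copies
of $H^{(n)}$ has moment function $\fb$, so it has the law of $H$ by
Lemma~\ref{lem:cont}(a). This proves (iii). The minimum of $n$ independent
copies of a sequence generated by $H^{(n)}$ is exchangeable with survival
function $\fb$, so it has the law of $\bX$. This proves (i).

\medskip
In the same way, $H^{(n)}$ has the law of the sum of $m$ independent copies of
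$H^{(nm)}$, so it is an extended chronometer. The laws of $\bX$ and $H$
determine each other by \eqref{eq:gen} and Lemma~\ref{lem:cont}(a). The last
assertion is Remark~\ref{rem:diamond}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:expo}}\label{app:expo}
\begin{proof}
For a characteristic pair put
\[
\psi_{b,\nu}(\bt):=\sum_{i=1}^db(t_i)+\int_M(1-\chi_\bt)\,\dd\nu .
\]
This is finite because $1-\chi_\bt\le\sum_ig_{t_i}$. It is the mass that
$\mu_b+\mu_\gamma$ gives to the set in \eqref{eq:expo}, and $e^{-\psi_{b,\nu}}$
is the moment function of the chronometer in Proposition~\ref{prop:poisson}. For
a given pair, each of (ii) and (iii) therefore says that $\bX$ is exchangeable
with $\fb=e^{-\psi_{b,\nu}}$. By Proposition~\ref{prop:poisson} and
Theorem~\ref{thm:main}, such a sequence exists and satisfies (i).

Conversely, assume (i). The function $\psi:=-\log\fb$ is finite, symmetric and
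right-continuous, with $\psi(\emptyset)=0$. We show that $\psi=\psi_{b,\nu}$ for
exactly one pair.

\medskip\noindent
\emph{Step 1: The increments of $\psi$ are moment functions.}
By Theorem~\ref{thm:main}, $e^{-\psi/n}=\widehat\pi_n$ for a probability measure
$\pi_n$ on $M$. Fix $s\in T$. By \eqref{eq:diff}, the measure $ng_s\pi_n$ has
moment function
\[
n\big(e^{-\psi(\bt)/n}-e^{-\psi(\bt,s)/n}\big)
\ \longrightarrow\ \psi(\bt,s)-\psi(\bt)\qquad(n\to\infty).
\]
Lemma~\ref{lem:cont} gives a unique finite measure $\rho_s$ on $M$ with
\begin{equation}\label{eq:incr}
\widehat\rho_s(\bt)=\psi(\bt,s)-\psi(\bt),\qquad\bt\in T^*.
\end{equation}

\medskip\noindent
\emph{Step 2: Construction of $b$ and $\nu$.}
By \eqref{eq:diff} and \eqref{eq:incr}, the measure $g_u\rho_s$ has moment
function
\[
\psi(\bt,s)+\psi(\bt,u)-\psi(\bt)-\psi(\bt,u,s).
\]
This is symmetric in $s$ and $u$, so $g_u\rho_s=g_s\rho_u$ by
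Lemma~\ref{lem:cont}(a). Put $g:=\sum_k2^{-k}g_{u_k}$ and
$\rho:=\sum_k2^{-k}\rho_{u_k}$, where $\rho$ may have infinite mass. Summation
gives $g\rho_s=g_s\rho$. The bounded function $g$ vanishes only at the zero
path. Define $\nu:=g^{-1}\rho$ on $M\setminus\{0\}$, $\nu(\{0\}):=0$ and
$b(s):=\rho_s(\{0\})$. Then
\begin{equation}\label{eq:split}
\rho_s=b(s)\,\delta_0+g_s\nu,\qquad s\in T.
\end{equation}
In particular, $b(s)$ and $\int g_s\,\dd\nu$ are finite. Using \eqref{eq:incr},
\eqref{eq:split} and \eqref{eq:diff}, we telescope:
\[
\psi(\bt)=\sum_{i=1}^d\widehat\rho_{t_i}(t_1,\ldots,t_{i-1})
=\sum_{i=1}^db(t_i)+\int_M(1-\chi_\bt)\,\dd\nu .
\]

\medskip\noindent
\emph{Step 3: $b$ belongs to $M$.}
The function $b(s)=\psi(s)-\int g_s\,\dd\nu$ is right-continuous by dominated
convergence, since $g_s\le g_u$ for $s\le u$. For monotonicity, let $s\le u$,
and let $\bm u^k$ consist of $k$ copies of $u$. Then
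$\chi_{\bm u^k}\,g_s\to0$ pointwise, because $x(u)=0$ forces $g_s(x)=0$. By
\eqref{eq:split}, dominated convergence and \eqref{eq:incr},
\begin{equation}\label{eq:drift}
b(s)=\lim_{k\to\infty}\widehat\rho_s(\bm u^k)
=\lim_{k\to\infty}\big(\psi(\bm u^k,s)-\psi(\bm u^k)\big).
\end{equation}
The right-hand side is non-decreasing in $s\in(-\infty,u]$, and $u\in T$ is
arbitrary. So $(b,\nu)$ is a characteristic pair and $\psi=\psi_{b,\nu}$.

\medskip\noindent
\emph{Step 4: Uniqueness.}
If also $\psi=\psi_{b',\nu'}$, then $b'(s)\delta_0+g_s\nu'$ has the moment
function \eqref{eq:incr} and so equals $\rho_s$. Hence $b'=b$, and $\nu'=\nu$ on
each of the sets $\{g_{u_k}>0\}$, which cover $M\setminus\{0\}$.

Finally, consider the sets $\bigcap_{j=1}^d\{\bm y:y_{i_j}\le t_j\}$ with
$d\ge1$ and distinct indices. By inclusion--exclusion, \eqref{eq:expo}
prescribes a finite mass for each of them. They form an intersection-stable
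generator of the Borel $\sigma$-algebra of $E_\ell$, and countably many of them
cover $E_\ell$. So $\bX$ has only one exponent measure.
\end{proof}

\end{document}
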